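\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SDP}{SDP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\calI}{\mathcal{I}}

\begin{document}

\title{Approximating Boolean Max-$k$-CSP via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boolean Max-$k$-CSP asks for an assignment that satisfies as many constraints as possible, where each constraint reads at most $k$ bits. Bakshi~\cite{Bakshi} obtained a $k/2^k$-approximation for $k\ge10$, building on the Gaussian product inequality that Mulgund~\cite{Mulgund} used to settle the Weak Simplex Conjecture. We give a short, self-contained proof of Bakshi's theorem. The product inequality and the variational argument built on it are replaced by one application of Jensen's inequality and one derivative computation. The proof gives the slightly better ratio $(k+1)/2^k$ for all $k\ge9$, which for odd $k$ equals the Unique Games hardness threshold of De and Mossel~\cite{DM}.
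\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP), one assigns values to variables so as to meet as many local requirements as possible. Semidefinite programming has been the main tool for approximating such problems since the work of Goemans and Williamson~\cite{GW}. Raghavendra~\cite{Raghavendra} proved that under Khot's Unique Games Conjecture (UGC)~\cite{Khot}, a semidefinite program (SDP) attains the best possible ratio for every CSP. His theorem does not give the value of that ratio, which has to be found separately for each problem.

This paper concerns Boolean Max-$k$-CSP, where any predicate on at most $k$ bits is allowed. A uniformly random assignment has ratio $2^{-k}$. Charikar, Makarychev, and Makarychev~\cite{CMM} reached $0.44\,k/2^k$. Makarychev and Makarychev~\cite{MM} raised the constant to $0.626612-o_k(1)$ and conjectured that it should be $1-o_k(1)$~\cite{MMsurvey}. Bakshi~\cite{Bakshi} and Yury Makarychev~\cite{Makarychev} proved the conjecture independently, and Bakshi obtained the ratio $k/2^k$ for every $k\ge10$. Both papers rely on Mulgund's work on the Weak Simplex Conjecture~\cite{Mulgund}.

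On the hardness side, De and Mossel~\cite{DM}, following~\cite{ST,AM}, showed under UGC that no efficient algorithm beats $(k+1)/2^k$ for odd $k$, or $(k+2)/2^k$ for even $k$. (A proof of UGC was recently announced in~\cite{OpenAI}.) When $k+1$ is a power of two, Chan~\cite{Chan} proved the bound $(k+1)/2^k$ assuming only $\mathrm{P}\ne\mathrm{NP}$. We give an elementary proof of the following.

\begin{theorem}[Main theorem]\label{thm:main}
Fix an integer $k\ge9$. There is a randomized algorithm that takes $\varepsilon>0$ and a Boolean Max-$k$-CSP instance $\calI$ with $n$ variables and $m$ constraints, runs in time $\poly(n,m,\log(1/\varepsilon))$, and returns an assignment $x$ with
\[
  \E[\val_{\calI}(x)]\ge\Bigl(\frac{k+1}{2^k}-\varepsilon\Bigr)\OPT(\calI).
\]
\end{theorem}

This contains the main theorem of~\cite{Bakshi}, which has $k$ in place of $k+1$ and assumes $k\ge10$. By~\cite{DM}, the ratio is optimal under UGC for every odd $k\ge9$.

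We use Bakshi's rounding, which takes the signs of a Gaussian vector whose covariance is mostly independent noise. A clause is then satisfied when a Gaussian vector with some correlation matrix $R$ falls in an orthant. Bakshi bounds this probability for \emph{every} positive definite $R$. His proof starts from Mulgund's product inequality for centered log-concave functions, applies it to implicitly defined exponential tilts, and solves a variational problem to match the tilts to the orthant. Our observation is that the noise in the rounding makes all of this unnecessary. It keeps the eigenvalues of $R$ above $\pi/2-1$, and in that range Jensen's inequality, applied directly to the Gaussian density, already gives the same bound. The error term produced by Jensen's inequality is paid for by the determinant in the density, one eigenvalue at a time.

The rest of the analysis follows~\cite{Bakshi}. The noise rate, the form of the orthant bound, the rank-one step in Corollary~\ref{cor:rank-one}, and the scalar inequality in Lemma~\ref{lem:scalar} all come from there, and we prove each statement we use. The Jensen step itself is the standard mean-field lower bound; see Botev~\cite[Lemma~4.1]{Botev}. The gain from $k$ to $k+1$ is a separate and smaller point. It comes from adding a reference variable, as Goemans and Williamson~\cite{GW} did for Max-2-SAT, and treating it as one more literal of every clause.

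\section{Preliminaries}

\paragraph{Constraint satisfaction problems.}
We write bits as $\pm1$. An instance $\calI$ has variables $x_1,\dots,x_n$ and $m$ constraints. Constraint $j$ has a weight $\lambda_j\ge0$ and a $\{0,1\}$-valued predicate $P_j$ that depends on at most $k$ variables. We put $\val(x)=\sum_j\lambda_jP_j(x)$ and $\OPT=\max_x\val(x)$. Running times treat $k$ as fixed and suppress the bit length of the weights.

\paragraph{Vectors and matrices.}
We write $\one$ for the all-ones vector, $J=\one\one^\top$, and $A\succeq B$ when $A-B$ is positive semidefinite. In dimension $d$, Cauchy--Schwarz gives $I\succeq J/d$. A \emph{correlation matrix} is a positive semidefinite matrix with unit diagonal. Vector inequalities hold in each coordinate, and logarithms are natural.

\paragraph{Probability.}
$\Normal(0,R)$ is the Gaussian law with mean zero and covariance $R$. Throughout, $\kappa=2/\pi$. If $Z\sim\Normal(0,1)$, then $|Z|$ has density $2(2\pi)^{-1/2}e^{-y^2/2}$ on $[0,\infty)$, mean $\sqrt\kappa$, and second moment $1$.

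\section{Background and Warm Up}\label{sec:background}

We first pass to conjunctions, following Trevisan~\cite{Trevisan}. Pad each constraint with variables that it ignores, so that it reads exactly $k$ variables. Then replace it by one conjunction for each of its accepting local assignments, each carrying the original weight. An assignment satisfies exactly one of these conjunctions if it satisfies the constraint, and none otherwise, so $\val$ is unchanged. We now have at most $2^km$ \emph{clauses}. Clause $C$ has a weight $\lambda_C$ and requires $x_i=b_C(i)$ for all $i$ in a set $S_C$ of size $k$.

\paragraph{SDP relaxation.}
Introduce a reference index $0$, and set $d=k+1$, $T_C=S_C\cup\{0\}$, and $b_C(0)=1$. Thus $b_C\in\{\pm1\}^{T_C}$ is a vector of length $d$. For a matrix $\Sigma$ indexed by $\{0,\dots,n\}$, let $\Sigma_C$ be its principal submatrix on $T_C$. The relaxation is
\begin{equation}\label{eq:sdp}
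\begin{aligned}
  \text{maximize}\quad & \textstyle\sum_C\lambda_Cq_C\\
  \text{subject to}\quad & \Sigma\text{ is a correlation matrix},\\
  & \Sigma_C\succeq q_C\,b_Cb_C^\top\ \text{ and }\ q_C\ge0\quad\text{for every clause }C.
\end{aligned}
\end{equation}
Comparing diagonal entries shows that $q_C\le1$. The clause constraint is the one property of the relaxation in~\cite{MM} that the analyses in~\cite{Bakshi,Makarychev} use, here imposed on $T_C$ rather than $S_C$.

Given an assignment $x$, put $x_0=1$ and $\Sigma_{ij}=x_ix_j$. If $x$ satisfies $C$, then $\Sigma_C=b_Cb_C^\top$ and we take $q_C=1$; otherwise we take $q_C=0$. This is a feasible solution of value $\val(x)$. Hence the optimum $\SDP$ of~\eqref{eq:sdp} is at least $\OPT$.

\paragraph{The target for a single clause.}
It is therefore enough to round any feasible $(\Sigma,q)$ so that
\begin{equation}\label{eq:target}
  \Pr[C\text{ is satisfied}]\ge\frac{d}{2^k}\,q_C\qquad\text{for every clause }C.
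\end{equation}
As a warm up, take $\Sigma=I$ and $q_C=1/d$, which is feasible for every instance. The rounding below then outputs a uniform assignment, and~\eqref{eq:target} holds with equality. So we need an orthant estimate that loses nothing for independent coordinates. This suggests comparing the Gaussian density with the independent one, which is what we do next.

\section{An Elementary Gaussian Orthant Inequality}\label{sec:gaussian}

The following is Bakshi's orthant amplification inequality, restricted to matrices whose eigenvalues are at least $\pi/2-1\approx0.571$. We do not reprove the unrestricted statement, since the algorithm never needs it.

\begin{theorem}[Orthant bound]\label{thm:orthant}
Let $R$ be a $d\times d$ correlation matrix with $R\succeq(\pi/2-1)I$, and let $W\sim\Normal(0,R)$. Then
\[
  \Pr[W\ge0]\ge2^{-d}\exp\Bigl(\frac{d-\one^\top R^{-1}\one}{\pi}\Bigr).
\]
\end{theorem}

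The eigenvalue hypothesis enters through one lemma.

\begin{lemma}[Determinant versus trace]\label{lem:det}
Every such $R$ satisfies $\log\det R\le(1-\kappa)\bigl(d-\tr R^{-1}\bigr)$.
\end{lemma}

\begin{proof}
Let $f(t)=\kappa(t-1)+(1-\kappa)(1-1/t)-\log t$. Then $f(1)=0$ and
\[
  f'(t)=\frac{(t-1)\bigl(\kappa t-(1-\kappa)\bigr)}{t^2}.
\]
For $t>(1-\kappa)/\kappa=\pi/2-1$, this has the sign of $t-1$. Hence $f\ge0$ on $[\pi/2-1,\infty)$. Sum this over the eigenvalues of $R$. The terms $\kappa(t-1)$ add up to zero, because $\tr R=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthant}]
Let $Y=(|Z_1|,\dots,|Z_d|)$, where the $Z_i$ are independent standard Gaussians. Then $\E[YY^\top]=(1-\kappa)I+\kappa J$. Dividing the density of $W$ by the density of $Y$ on the positive orthant gives
\[
  \Pr[W\ge0]=2^{-d}(\det R)^{-1/2}\;\E\exp\Bigl(\tfrac12\,Y^\top(I-R^{-1})Y\Bigr).
\]
By Jensen's inequality,
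\begin{align*}
  2\log\bigl(2^d\Pr[W\ge0]\bigr)
  &\ge-\log\det R+\E\bigl[Y^\top(I-R^{-1})Y\bigr]\\
  &=\underbrace{-\log\det R+(1-\kappa)\bigl(d-\tr R^{-1}\bigr)}_{\ge\,0\text{ by Lemma~\ref{lem:det}}}
    +\kappa\bigl(d-\one^\top R^{-1}\one\bigr).
\end{align*}
Since $\kappa/2=1/\pi$, the theorem follows.
\end{proof}

The SDP controls $\one^\top R^{-1}\one$ through a rank-one lower bound on $R$.

\begin{corollary}[Rank-one form]\label{cor:rank-one}
If in addition $R\succeq\eta J$ for some $\eta>0$, then
\[
  \Pr[W\ge0]\ge2^{-d}\exp\Bigl(\frac{d-1/\eta}{\pi}\Bigr).
\]
\end{corollary}

\begin{proof}
Put $v=R^{-1}\one$ and $p=\one^\top v>0$. Then $p=v^\top Rv\ge\eta\,v^\top Jv=\eta p^2$, so $p\le1/\eta$.
\end{proof}

\section{Algorithm and Analysis}\label{sec:algorithm}

Recall that $d=k+1\ge10$, and set $\delta=\pi/d$. We prove the following exact statement and then deduce Theorem~\ref{thm:main}.

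\begin{theorem}[Clausewise guarantee]\label{thm:clause}
For every feasible solution $(\Sigma,q)$ of~\eqref{eq:sdp}, Steps 2 and 3 of Algorithm~\ref{alg:rounding} satisfy each clause $C$ with probability at least $(k+1)\,q_C/2^k$.
\end{theorem}

\begin{mdframed}
\begin{algorithm}[Noisy Gaussian rounding with a reference variable]\label{alg:rounding}\mbox{}
\begin{description}
\item[Input:] Weighted clauses $(S_C,b_C,\lambda_C)$ as in Section~\ref{sec:background}.
\item[Operations:]\mbox{}
\begin{enumerate}
  \item Solve~\eqref{eq:sdp} to obtain $(\Sigma,q)$.
  \item Sample $(X_0,\dots,X_n)\sim\Normal\bigl(0,\,(1-\delta)I+\delta\Sigma\bigr)$.
  \item Set $x_i=\sign(X_0X_i)$ for $i=1,\dots,n$.
\end{enumerate}
\item[Output:] The assignment $x$.
\end{description}
\end{algorithm}
\end{mdframed}

One scalar inequality converts the exponential in Corollary~\ref{cor:rank-one} into a bound that is linear in $q_C$.

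\begin{lemma}[Scalar bound]\label{lem:scalar}
For $-1<s\le d-1$, we have $\log(1+s)\le s/(1+\delta s)$.
\end{lemma}

\begin{proof}
Let $h(s)=s/(1+\delta s)-\log(1+s)$. Then $h(0)=0$ and
\[
  h'(s)=\frac{s\,(1-2\delta-\delta^2s)}{(1+s)(1+\delta s)^2}.
\]
Since $\delta<1/2$, the function $h$ decreases on $(-1,0]$, and on $[0,\infty)$ it first increases and then decreases. So it is enough to check that $h(d-1)\ge0$, which rearranges to $d/\log d\ge d/(d-1)+\pi$. For $d\ge10$,
\[
  \frac{d}{\log d}\ge\frac{10}{\log10}>4.3>\frac{10}{9}+\pi\ge\frac{d}{d-1}+\pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clause}]
Fix a clause $C$ with $q_C>0$, and let $W_i=b_C(i)X_i$ for $i\in T_C$. Almost surely no $W_i$ is zero, and $x_i=b_C(i)$ exactly when $W_0W_i>0$. Thus $C$ is satisfied exactly when all $d$ coordinates of $W$ have the same sign. By symmetry, this has probability $2\Pr[W\ge0]$.

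Let $D$ be the diagonal matrix with diagonal $b_C$. The covariance of $W$ is the correlation matrix
\[
  R=(1-\delta)I+\delta\,D\Sigma_CD.
\]
Since $1-\delta\ge1-\pi/10>\pi/2-1$, it meets the hypothesis of Theorem~\ref{thm:orthant}. Since $Db_C=\one$, the SDP constraint gives $D\Sigma_CD\succeq q_CJ$. Together with $I\succeq J/d$, this yields $R\succeq\eta J$, where
\[
  \eta=\frac{1-\delta}{d}+\delta q_C=\frac{1+\delta s}{d}
  \qquad\text{and}\qquad s=dq_C-1\in(-1,d-1].
\]
Because $\delta=\pi/d$, we have $(d-1/\eta)/\pi=s/(1+\delta s)$. Corollary~\ref{cor:rank-one} and Lemma~\ref{lem:scalar} now give
\[
  \Pr[C\text{ is satisfied}]
  \ge2\cdot2^{-d}\exp\Bigl(\frac{s}{1+\delta s}\Bigr)
  \ge2^{-k}(1+s)
  =\frac{k+1}{2^k}\,q_C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply the clausewise bound by $\lambda_C$ and sum over clauses. In exact arithmetic this gives
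\[
  \E[\val(x)]\ge\frac{k+1}{2^k}\SDP\ge\frac{k+1}{2^k}\OPT.
\]

The remaining issue is finite precision, which is routine. Take as coordinates the $q_C$ and the entries of $\Sigma$ above the diagonal. The feasible set of~\eqref{eq:sdp} is bounded, and it contains the $\ell_\infty$-ball of radius $1/(2(n+d))$ around the point $\Sigma=I$, $q_C=1/(2d)$. The ellipsoid method~\cite{GLS} therefore finds, within the stated time, a feasible solution of value at least $\SDP-\frac\varepsilon2\max_C\lambda_C$. This is at least $(1-\frac\varepsilon2)\OPT$, because each clause can be satisfied on its own.

The covariance in Step 2 dominates $I/2$, so $X$ can be sampled to $L$ bits of accuracy, with failure probability $2^{-L}$, in time $\poly(n,L)$. Each $X_i$ is a standard Gaussian, so $\Pr[|X_i|\le2^{-L}]\le2^{-L}$. Hence $L=O(\log(n/\varepsilon))$ bits determine all the signs except with probability $\varepsilon/2$. Each of these two approximations lowers the guarantee by at most $\frac\varepsilon2\OPT$.
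\end{proof}

\end{document}
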